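\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\botimes}{\mathbin{\overline{\otimes}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\keywords{model spaces, two complex variables, compressed shift, reducing subspaces, group von Neumann algebras}
\subjclass[2020]{47A15, 47A13, 47A45, 46L10, 30J05}

\begin{document}

\title[Reducing Subspaces of Compressed Shifts]{Reducing Subspaces and Unitary Invariants of Compressed Shifts on the Bidisk}
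\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ be an inner function on the bidisk and let $S_{z_1}$ be the compression of multiplication by $z_1$ to $H^2(\D^2)\ominus\theta H^2(\D^2)$. We determine all reducing subspaces of $S_{z_1}$, for every $\theta$. This answers a question of Bickel and Liaw. Unless $\theta$ is a product of one variable functions, it factors canonically as $\psi(z_2)\eta(z_1,\omega(z_2))$, and the operators commuting with $S_{z_1}$ and $S_{z_1}^*$ form the algebra $B(K_\psi)\oplus(L(\Gamma)\botimes B(K_\omega))$, where $\Gamma$ is a free Fuchsian group of symmetries of $\eta$. All free group factors occur. We also classify the operators $S_{z_1}$ up to unitary equivalence, and we solve the reducing subspace problem for submodules generated by a polynomial.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
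Let $u$ be an inner function on the unit disk, and put $H^2=H^2(\D)$ and $K_u=H^2\ominus uH^2$. The compression of the shift to $K_u$ is irreducible, and its unitary equivalence class determines $u$ up to a unimodular constant \cite{SzNF}. This paper finds what replaces these two facts on the bidisk.

For an inner function $\theta$ on $\D^2$, let $P_\theta$ be the projection onto $\K_\theta=H^2(\D^2)\ominus\theta H^2(\D^2)$. We study the compressed shift $S_{z_1}$ on $\K_\theta$. Since $\theta$ will vary, we denote it by
\[
S_\theta=P_\theta T_{z_1}|_{\K_\theta}.
\]
Its reducing subspaces are the ranges of the projections in the von Neumann algebra $\{S_\theta,S_\theta^*\}'$. Bickel and Liaw \cite{BL} proved, for rational $\theta$, that a pair of Agler subspaces can reduce $S_\theta$ only when $\theta$ is a product of one variable functions. They ended their paper with the general problem:
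\begin{center}
\emph{For which inner functions $\theta$ is $S_\theta$ reducible?}
\end{center}

Zhu, Yang and Lu \cite{ZYL} removed the rationality assumption from the theorem on Agler subspaces. They also showed that $S_\theta$ has a pure isometry as a direct summand exactly when $\theta$ has a nonconstant inner factor $\psi(z_2)$, and they settled the problem for rational $\theta$ of degree one in $z_2$; see also \cite{YZL}. Recently Lu, Yang and Zu \cite{LYZ} translated the problem, for rational inner functions and for polynomial submodules, into a question about Hermitian vector bundles. They restate the general problem as their Question 1.1 and point out that even degree $(2,2)$ is not fully understood.

The known uniqueness theorems use both variables. The pair $(S_{z_1},S_{z_2})$ determines the submodule \cite{DF}, and a rational $\theta$ can be recovered from matrix Toeplitz symbols attached to the two shifts \cite{BQT}.

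\subsection{Main Idea}
For an inner function $\omega$ on $\D$, write $\deg\omega=\dim K_\omega$. For a function $g$ on $\D^2$, write $g\circ\omega$ for $g(z_1,\omega(z_2))$. There are three ways for $S_\theta$ to acquire reducing subspaces: $\theta$ may have a factor $\psi(z_2)$, it may be a composition $\eta\circ\omega$, or it may be automorphic in $z_2$. Accordingly, call an inner function $\eta$ on $\D^2$ \emph{reduced} if it has no nonconstant inner factor $\psi(z_2)$. Call it \emph{primitive} if it is not of the form $\eta_1\circ\omega$ with $\eta_1$, $\omega$ inner and $\deg\omega\ge2$. Its symmetry group is
\[
\Gamma_\eta=\{\gamma\in\operatorname{Aut}(\D):\ \eta\circ\gamma=\chi(\gamma)\eta\ \text{ for some }\chi(\gamma)\in\T\}.
\]
Each automorphism $\gamma$ gives a unitary operator $U_\gamma f=\sqrt{(\gamma^{-1})'}\,f\circ\gamma^{-1}$ on $H^2$, defined up to sign. We show that these three sources account for every reducing subspace.

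Expand $\theta=\sum_j z_1^j\theta_j(z_2)$. An operator commuting with $S_\theta$ and $S_\theta^*$ comes from an operator $A$ on $H^2$ that satisfies
\[
AT_{\theta_j}=T_{\theta_j}\sigma(A)\qquad(j\ge0)
\]
for a second operator $\sigma(A)$. This is the characteristic function approach of \cite{Y02,ZYL}. The difficulty is that $\sigma(A)$ need not equal $A$. For reduced $\theta$ we show that $\sigma$ can be iterated, and that the orbit $\sigma^n(A)$ is recurrent. Recurrence confines $A$ to act along the orbits of $\Gamma_\eta$. It also lets us pass from $A$ to an operator that does commute with the $T_{\theta_j}$. Such operators are controlled by Baxter's identity \cite{Bax} for the Riesz projection, combined with a theorem of Aleksandrov \cite{Al}.

The last two sources have older counterparts for analytic Toeplitz operators. Compositions appear in the work of Nordgren \cite{Nor}, Ball \cite{Ball} and Cowen \cite{Cow}, and automorphic symbols in the work of Abrahamse and Ball \cite{Ab,AB}. On the Bergman space, Guo and Huang \cite{GH} obtained group von Neumann algebras from covering maps.

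\subsection{Outline of Paper}
Section \ref{s-exa} describes the three constructions and disposes of products of one variable functions. Section \ref{s-col} contains the one variable function theory. In Section \ref{s-main} we prove the main result. Here $L(\Gamma)$ is the von Neumann algebra generated by the left regular representation of $\Gamma$.

\begin{theorem}\label{t-main}
Let $\theta$ be an inner function on $\D^2$ that is not a product of one variable inner functions. Then
\begin{equation}\label{e-fact}
\theta(z_1,z_2)=\psi(z_2)\,\eta(z_1,\omega(z_2)),
\end{equation}
where $\psi$, $\omega$, $\eta$ are inner, $\omega$ is nonconstant, and $\eta$ is reduced and primitive. The function $\psi$ is unique up to a unimodular constant, and $\omega$ is unique up to postcomposition with an automorphism. The group $\Gamma_\eta$ is a discrete free group of some rank $n\in\{0,1,\dots,\infty\}$, and
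\begin{gather*}
S_\theta\cong(T_z\otimes I_{K_\psi})\oplus(S_\eta\otimes I_{K_\omega}),\\
\{S_\theta,S_\theta^*\}'\cong B(K_\psi)\oplus\big(L(\Gamma_\eta)\botimes B(K_\omega)\big).
\end{gather*}
The algebra $\{S_\eta,S_\eta^*\}'\cong L(\Gamma_\eta)$ is generated by the operators $(I\otimes U_\gamma)|_{\K_\eta}$, $\gamma\in\Gamma_\eta$. Every rank $n$ occurs.
\end{theorem}

When $n\ge1$, the operator $S_\eta$ has reducing subspaces but no minimal ones. When $n\ge2$, it generates a factor of type II. The question of Bickel and Liaw has the following answer.

\begin{corollary}\label{c-red}
Let $\theta$ be an inner function on $\D^2$ that depends on $z_1$. Then $S_\theta$ is reducible if and only if at least one of the following holds:
\begin{itemize}
\item[(i)] $\theta$ has a nonconstant inner factor $\psi(z_2)$;
\item[(ii)] $\theta=\eta\circ\omega$ with $\eta$, $\omega$ inner and $\deg\omega\ge2$;
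\item[(iii)] $\theta\circ\gamma=c\,\theta$ for some $c\in\T$ and some automorphism $\gamma\ne\mathrm{id}$.
\end{itemize}
For rational $\theta$, condition {\rm(iii)} can be omitted. If $\theta$ is rational and not a product, then $\psi$ and $\omega$ in \eqref{e-fact} are finite Blaschke products and $\{S_\theta,S_\theta^*\}'\cong M_{\deg\psi}(\C)\oplus M_{\deg\omega}(\C)$.
\end{corollary}

In Section \ref{s-equiv} we obtain a complete set of unitary invariants.

\begin{theorem}\label{t-equiv}
Let $\theta=\psi\cdot(\eta\circ\omega)$ and $\tilde\theta=\tilde\psi\cdot(\tilde\eta\circ\tilde\omega)$ be as in Theorem \ref{t-main}. Then $S_\theta$ and $S_{\tilde\theta}$ are unitarily equivalent if and only if $\deg\psi=\deg\tilde\psi$, $\deg\omega=\deg\tilde\omega$, and $\tilde\eta\circ\gamma=c\,\eta$ for some $\gamma\in\operatorname{Aut}(\D)$ and $c\in\T$.
\end{theorem}

In particular, a single irreducible compressed shift determines $\theta$ up to a unimodular constant and a M\"obius change of the other variable.

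Finally, Section \ref{s-poly} treats the other family studied in \cite{LYZ}. For $g\in H^\infty(\D^2)$, let $[g]$ be the closure of $gH^2(\D^2)$ and let $S_g$ be the compression of $T_{z_1}$ to $[g]^\perp$.

\begin{theorem}\label{t-poly}
Let $p$ be a polynomial that vanishes somewhere in $\D^2$ and has no nonconstant one variable factor. Let $d$ be the largest degree of a finite Blaschke product $\omega$ such that $[p]=[r\circ\omega]$ for some polynomial $r$. Then $\{S_p,S_p^*\}'\cong M_d(\C)$.
\end{theorem}

One variable factors of $p$ are accounted for by Proposition \ref{p-ops}. We close with some open questions.

\section{First Examples}\label{s-exa}

We identify $H^2(\D^2)$ with $H^2\otimes H^2$ and write $k_w(z)=(1-\bar wz)^{-1}$. In $\D$, ``almost every'' refers to area. For nonzero $g\in H^\infty(\D^2)$, let $P_g$ be the projection onto $\K_g=[g]^\perp$, and expand $g=\sum_jz_1^jg_j(z_2)$. We call $g$ \emph{reduced} if $\bigvee_jg_jH^2=H^2$. By Beurling's theorem, this agrees with the earlier definition when $g$ is inner.

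\subsection{Lifting to the second variable}
Define
\[
\V(g,h)=\{A\in B(H^2):(I\otimes A)P_g=P_h(I\otimes A)\},\qquad \V(g)=\V(g,g).
\]
Thus $A\in\V(g,h)$ exactly when $I\otimes A$ maps $[g]$ into $[h]$ and $I\otimes A^*$ maps $[h]$ into $[g]$. The set $\V(g)$ is a von Neumann algebra.

\begin{lemma}\label{l-lift}
Suppose that neither $[g]$ nor $[h]$ contains a nonzero function of $z_2$ alone. Then every unitary $X$ with $XS_g=S_hX$ is the restriction of $I\otimes V$ for a unitary $V\in\V(g,h)$. Moreover, $A\mapsto(I\otimes A)|_{\K_g}$ is a $*$-isomorphism of $\V(g)$ onto $\{S_g,S_g^*\}'$. The hypothesis holds for inner functions that depend on $z_1$.
\end{lemma}

\begin{proof}
The space $\bigvee_nz_1^n\K_g$ reduces $T_{z_1}$. Its complement therefore has the form $H^2\otimes E$, and it lies in $[g]$, so $E=\{0\}$. Hence $T_{z_1}$ is the minimal isometric dilation of $S_g$, and likewise of $S_h$. By uniqueness of this dilation \cite[Section I.4]{SzNF}, $X$ extends to a unitary commuting with $T_{z_1}$. Such a unitary has the form $I\otimes V$. The restriction map on $\V(g)$ is a $*$-homomorphism into $\{S_g,S_g^*\}'$. It is injective by minimality, and surjective because its range contains every unitary.

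If $\theta$ is inner and $\theta f$ is a nonzero function of $z_2$ alone, then for almost every $\zeta\in\T$ both $\theta(\cdot,\zeta)$ and its conjugate are in $H^2$. So $\theta$ does not depend on $z_1$.
\end{proof}

\subsection{Factors and compositions}
Let $\omega$ be a nonconstant inner function. By Frostman's theorem \cite{Gar}, $\omega$ takes almost every value in $\D$ exactly $\deg\omega$ times. In particular, its range is dense. The Wold decomposition of $T_\omega$ gives a unitary operator
\[
J_\omega:H^2\otimes K_\omega\to H^2,\qquad J_\omega(f\otimes e)=(f\circ\omega)e,
\]
with $J_\omega^*T_{f\circ\omega}J_\omega=T_f\otimes I$ for $f\in H^\infty$. If $\omega(0)=0$, then $1\in K_\omega$, so $f\mapsto f\circ\omega$ is an isometry of $H^2$.

\begin{proposition}\label{p-ops}
Let $g,h\in H^\infty(\D^2)$ be nonzero. Let $\phi=\phi(z_1)$, $\psi=\psi(z_2)$, $\tilde\psi=\tilde\psi(z_2)$ and $\omega$ be inner, with $\omega$ nonconstant.
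\begin{itemize}
\item[(a)] $\V(\phi g)=\V(g)$.
\item[(b)] $S_{\psi g}\cong(T_z\otimes I_{K_\psi})\oplus S_g$. If $g$ and $h$ are reduced, then $\V(\psi g,\tilde\psi h)$ consists of the operators $A_0\oplus T_{\tilde\psi}A_1T_\psi^*$ with $A_0\in B(K_\psi,K_{\tilde\psi})$ and $A_1\in\V(g,h)$.
\item[(c)] $S_{g\circ\omega}\cong S_g\otimes I_{K_\omega}$ and $J_\omega^*\V(g\circ\omega)J_\omega=\V(g)\botimes B(K_\omega)$. Also, $g\circ\omega$ is reduced if and only if $g$ is reduced.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) holds because $I\otimes A$ commutes with the isometry $T_\phi$.

For (b), note that $\K_{\psi g}=(H^2\otimes K_\psi)\oplus\psi\K_g$, and that $H^2\otimes K_\psi$ reduces $T_{z_1}$. If $g$ is reduced, then $\psi H^2$ is the closed span of the coefficients of the functions in $[\psi g]$. So $A\in\V(\psi g,\tilde\psi h)$ maps $\psi H^2$ into $\tilde\psi H^2$, and $A^*$ maps $\tilde\psi H^2$ into $\psi H^2$. Thus $A$ is block diagonal, and only the second block is constrained.

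For (c), observe that $I\otimes J_\omega$ carries $[g]\otimes K_\omega$ onto $[g\circ\omega]$. An operator matrix on $H^2\otimes K_\omega$ therefore belongs to $J_\omega^*\V(g\circ\omega)J_\omega$ exactly when its entries belong to $\V(g)$. Finally, $J_\omega$ carries $(\bigvee_jg_jH^2)\otimes K_\omega$ onto $\bigvee_j(g_j\circ\omega)H^2$.
\end{proof}

This settles the case $\theta=\phi(z_1)\psi(z_2)$. The algebra $\{S_\theta,S_\theta^*\}'$ is $B(K_\psi)\oplus B(H^2)$ if $\phi$ is nonconstant, and $B(K_\psi)$ if $\phi$ is constant.

\subsection{Automorphic inner functions}
The operators $U_\gamma$ satisfy $U_\gamma T_fU_\gamma^*=T_{f\circ\gamma^{-1}}$, and $U_\gamma k_w$ is a nonzero multiple of $k_{\gamma(w)}$. Hence, for $\gamma\in\Gamma_\eta$ and $f\in H^2(\D^2)$,
\begin{equation}\label{e-U}
(I\otimes U_\gamma)(\eta f)=\overline{\chi(\gamma)}\,\eta\,(I\otimes U_\gamma)f .
\end{equation}
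So $U_\gamma\in\V(\eta)$. These symmetries need not come from a composition.

\begin{proposition}\label{p-exa}
For each $n\in\{0,1,\dots,\infty\}$ there is a reduced, primitive inner function $\eta$ such that $\Gamma_\eta$ is free of rank $n$.
\end{proposition}

\begin{proof}
Let $B$ be a Blaschke product with $n+1$ zeros, all simple, and let
\[
Y=\{(x,y)\in\D^2:x^2=B(y)\}.
\]
This is a connected Riemann surface, a double cover of the disk with $n+1$ branch points. Its fundamental group is free of rank $n$. Let $\pi=(\pi_1,\pi_2):\D\to Y$ be a universal covering. No radial limit of $\pi$ lies in $\D^2$, since such a limit would be a point of $Y$ and would have an evenly covered neighborhood. As $\pi_1^2=B\circ\pi_2$, it follows that $\pi_2$ is inner, and then so is $\pi_1$.

With $m(x)=(1+2x)/(2+x)$, define the inner function
\[
\eta(z_1,z_2)=m\big(z_1\pi_1(z_2)\big)\,m\big(z_1^2\pi_2(z_2)\big).
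\]
Its first coefficients are $\eta_0=\frac14$, $\eta_1=\frac38\pi_1$ and $\eta_2=\frac38\pi_2-\frac3{16}\pi_1^2$. So $\eta$ is reduced, and $\Gamma_\eta$ is the deck group of $\pi$.

Suppose that $\eta=\tilde\eta\circ\omega$. The same three coefficients show that $\pi=\tilde\pi\circ\omega$ for a holomorphic map $\tilde\pi$ on $\D$. Since $\omega$ has dense range, $\tilde\pi$ maps $\D$ into $Y$. Lift it as $\tilde\pi=\pi\circ\rho$ with $\rho:\D\to\D$. Then $\rho\circ\omega$ is a deck transformation, so $\omega$ is injective. Thus $\eta$ is primitive.
\end{proof}

\section{Primitive Inner Columns}\label{s-col}

An \emph{inner column} is a sequence $F=(f_j)$ in $H^\infty$, not all constant, with $\sum_j|f_j|^2=1$ almost everywhere on $\T$. We regard $F$ as a holomorphic map $\D\to\ell^2$. By the maximum principle, $\|F(w)\|<1$ for $w\in\D$. We call $F$ \emph{primitive} if it is not of the form $G\circ\omega$ with $G$ an inner column, $\omega$ inner and $\deg\omega\ge2$. Let $\W_F$ be the von Neumann algebra generated by the operators $T_{f_j}$.

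If $\theta$ is inner on $\D^2$ and depends on $z_2$, then $(\theta_j)$ is an inner column. If $(\theta_j)=G\circ\omega$ with $G=(g_j)$, then $\eta=\sum_jz_1^jg_j(z_2)$ has norm one in $H^2(\D^2)$ and is bounded by $1$ on the dense set $\D\times\omega(\D)$. So $\eta$ is inner and $\theta=\eta\circ\omega$. The two meanings of ``primitive'' therefore agree.

\subsection{The maximal inner right factor}

\begin{proposition}\label{p-cyclic}
Let $F$ be an inner column. There is an inner function $\omega$ with $\omega(0)=0$ such that $\overline{\W_F1}=\{f\circ\omega:f\in H^2\}$. Moreover, $F=G\circ\omega$ for an inner column $G$.
\end{proposition}

\begin{proof}
Let $P$ be the Riesz projection and put $\E=\overline{\W_F1}$. Let $\mathcal A$ be the unital $*$-subalgebra of $L^\infty(\T)$ generated by the $f_j$. It is spanned by functions $\bar gh$, where $g$ and $h$ are products of the $f_j$. Since $T_{\bar gh}=T_g^*T_h$, we have $T_a\in\W_F$ for all $a\in\mathcal A$. Let $\N$ be the closed span of $\mathcal A\E$ in $L^2(\T)$. Then
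\[
P\N\subseteq\E\subseteq\N.
\]
Let $\mathcal D$ be the set of $a\in L^\infty(\T)$ such that $\N$ reduces multiplication by $a$. This is a von Neumann algebra containing $\mathcal A$, so $\mathcal D=L^\infty(\Sigma)$ for a complete $\sigma$-algebra $\Sigma$. Let $\mathcal R$ be the linear span of the words $T_{a_1}\cdots T_{a_n}1$, with $n\ge0$ and $a_i\in\mathcal D$. Then $\mathcal R$ is a dense subspace of $\E$. By M.~Riesz's theorem, it lies in $L^q$ for every $q<\infty$.

\smallskip
\noindent\textbf{Step 1: $\mathcal R$ is an algebra.} For $f,g\in L^4$, the product $(f-Pf)(g-Pg)$ has only negative frequencies. This gives Baxter's identity
\[
(Pf)(Pg)=P(f\,Pg+g\,Pf-fg).
\]
If $x=T_ax'$ and $y=T_by'$ are words, the identity reads
\[
xy=T_a(x'y)+T_b(xy')-T_{ab}(x'y').
\]
Induction on the sum of the lengths shows that $xy\in\mathcal R$.

\smallskip
\noindent\textbf{Step 2: $P$ leaves $L^2(\Sigma)$ invariant.} By Step 1, the span $\mathcal B$ of $\mathcal D\mathcal R$ is an algebra. It is dense in $\N$. Let $a\in\mathcal D$ be real. Its conjugate function $\tilde a=-i(2Pa-a-\hat a(0))$ belongs to $\mathcal B$. By Zygmund's theorem \cite{Gar}, $e^{|t\tilde a|}\in L^4$ for all small real $t$. For such $t$ and for $y\in\mathcal B$, the series
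\[
e^{it\tilde a}y=\sum_n\frac{(it)^n}{n!}\,\tilde a^ny
\]
converges in $L^2$, and its terms lie in $\N$. Hence $e^{\pm it\tilde a}\N\subseteq\N$, that is, $e^{it\tilde a}\in\mathcal D$. Differentiating at $t=0$ shows that $\tilde a$, and so $Pa$, is $\Sigma$-measurable. This proves Step 2. It follows that $\mathcal R\subseteq L^2(\Sigma)\subseteq\N$, and therefore $\E=L^2(\Sigma)\cap H^2$.

\smallskip
\noindent\textbf{Step 3: construction of $\omega$.} This step is Aleksandrov's theorem \cite{Al}, and we include the short proof. The conditional expectation $\mathbb E$ onto $L^2(\Sigma)$ commutes with $P$. So for $k\ge1$ the bounded function $e_k=\mathbb E(z^k)$ lies in $\E_0=\{f\in\E:f(0)=0\}$. We have $\E_0\ne\{0\}$ because $F$ is nonconstant. Let $m$ be the least order of vanishing at $0$ of a nonzero element of $\E_0$. Since $\langle f,e_m\rangle=\hat f(m)$ for $f\in\E_0$, we have $e_m\ne0$. Put $\omega=e_m/\|e_m\|_2$.

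For $f\in\E_0$ and $k\ge1$, the function $fe_k\in\E_0$ vanishes to order greater than $m$. Hence
\[
0=\langle fe_k,\omega\rangle=\int_\T\bar\omega f\,e_k=\int_\T\bar\omega f\,z^k,
\]
so $\bar\omega f\in H^2$. The choice $f=\omega$ shows that $|\omega|^2$ is constant, so $\omega$ is inner. Then $\E_0=\omega\E$, and iteration gives $\E=\bigoplus_{n\ge0}\C\omega^n$.

Finally, $f_j\in\E$, so $f_j=g_j\circ\omega$ with $g_j\in H^2$. We have $\sum|g_j|^2\le1$ on the dense set $\omega(\D)$, and $\sum\|g_j\|_2^2=\sum\|f_j\|_2^2=1$. So $G=(g_j)$ is an inner column.
\end{proof}

\begin{corollary}\label{c-prim}
\begin{itemize}
\item[(a)] Every inner column has the form $G\circ\omega$ with $G$ primitive and $\omega$ inner. The function $\omega$ is unique up to postcomposition with an automorphism.
\item[(b)] If $G$ is primitive, then every $k_w$ is cyclic for $\W_G$.
\item[(c)] If $G$ is primitive and $G\circ\gamma=G$ for an automorphism $\gamma$ with a fixed point in $\D$, then $\gamma=\mathrm{id}$.
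\end{itemize}
\end{corollary}

\begin{proof}
In a factorization $F=G\circ\omega$ we may assume $\omega(0)=0$, by absorbing an automorphism into $G$. Then $J_\omega$ carries $T_{g_j}\otimes I$ to $T_{f_j}$ and $1\otimes1$ to $1$, so
\begin{equation}\label{e-cyc}
\overline{\W_F1}=\{f\circ\omega:f\in\overline{\W_G1}\}.
\end{equation}
If $1$ is cyclic for $\W_F$, then \eqref{e-cyc} forces $\omega$ to be injective, so $F$ is primitive. The converse follows from Proposition \ref{p-cyclic}. Thus a column is primitive exactly when $1$ is cyclic.

For the $\omega$ of Proposition \ref{p-cyclic}, formula \eqref{e-cyc} shows that $1$ is cyclic for $\W_G$. This proves existence in (a). Given two normalized factorizations with primitive left factors, \eqref{e-cyc} shows that $\tilde\omega=f\circ\omega$ and $\omega=\tilde f\circ\tilde\omega$ for some $f,\tilde f\in H^2$. Since the ranges of $\omega$ and $\tilde\omega$ are dense, $f$ and $\tilde f$ are mutually inverse self-maps of $\D$. This proves uniqueness.

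For (b), choose $\gamma$ with $\gamma(0)=w$. The column $G\circ\gamma$ is primitive, and $\W_{G\circ\gamma}=U_\gamma^*\W_GU_\gamma$. So $U_\gamma1$, a multiple of $k_w$, is cyclic for $\W_G$.

For (c), we may assume that $\gamma$ is a rotation. Since $G$ is nonconstant, $\gamma$ has finite order $m$, and $G$ is a function of $z^m$. So $m=1$.
\end{proof}

\subsection{Rigidity}
By a \emph{curve} we mean a closed irreducible one-dimensional analytic subset of $\D^2$. Every proper analytic subset of $\D^2$ is a countable union of points and curves. Every curve $Y$ has a normalization $\nu:\hat Y\to Y$, where $\hat Y$ is a connected Riemann surface and $\nu$ is proper with finite fibers \cite{Chi}.

\begin{proposition}\label{p-rigid}
Let $F$ and $G$ be primitive inner columns, and let $Y$ be a curve such that $G(v)=F(w)$ for all $(w,v)\in Y$. Then $Y$ is the graph of an automorphism $\gamma$, and $G\circ\gamma=F$.
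\end{proposition}

\begin{proof}
The surface $\hat Y$ carries a nonconstant bounded holomorphic function, so there is a universal covering $\pi:\D\to\hat Y$. Write $\nu\circ\pi=(\rho_1,\rho_2)$. Then $F\circ\rho_1=G\circ\rho_2$, and neither $\rho_i$ is constant.

Suppose that $(\rho_1,\rho_2)$ has a radial limit at $\zeta\in\T$ that lies in $\D^2$. Since $\nu$ is proper with finite fibers, $\pi(r\zeta)$ converges in $\hat Y$ as $r\to1$. The limit has an evenly covered neighborhood, so $r\zeta$ converges in $\D$, which is absurd. Hence $\max(|\rho_1|,|\rho_2|)=1$ almost everywhere on $\T$.

We use two classical facts about a holomorphic self-map $\rho$ of $\D$; see \cite{Ryff}. The boundary function of $\rho$ pulls null subsets of $\T$ back to null sets. Also, for $f\in H^\infty$, the boundary function of $f\circ\rho$ is almost everywhere the composition of the boundary functions. So for almost every $\zeta\in\T$, the sum $\sum_j|(f_j\circ\rho_1)(\zeta)|^2$ equals $1$ if $|\rho_1(\zeta)|=1$, and is less than $1$ otherwise. The same holds for $G$ and $\rho_2$, and the two sums are equal. Therefore $\rho_1$ and $\rho_2$ are both inner.

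Now Corollary \ref{c-prim}(a) gives $\rho_2=\gamma\circ\rho_1$ for an automorphism $\gamma$. So $Y$ is contained in the graph of $\gamma$, and hence equals it.
\end{proof}

\section{The Reducing Subspaces of $S_\theta$ --- The Proof of Theorem \ref{t-main}}\label{s-main}

\subsection{Auxiliary results}
Throughout this subsection, $\theta$ and $\vartheta$ are reduced inner functions that depend on $z_2$. Since $\theta$ is reduced, $\theta(\cdot,w)\not\equiv0$ for every $w\in\D$. Also, the $\theta_j$ span a space of dimension at least two. Otherwise they would all be multiples of a single inner function, which would have to be constant. In particular, $\theta$ depends on $z_1$.

Let $A\in\V(\theta,\vartheta)$. Then $I\otimes A$ intertwines the projections onto $[\theta]\ominus z_1[\theta]$ and $[\vartheta]\ominus z_1[\vartheta]$. The first of these spaces is $\{\theta f(z_2):f\in H^2\}$, and the second is similar. So there is a unique $\sigma(A)\in B(H^2)$ with
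\[
(I\otimes A)(\theta f)=\vartheta\,\sigma(A)f\qquad(f=f(z_2)\in H^2).
\]
The map $\sigma$ is linear, contractive and weak-$*$ continuous. It preserves products, adjoints and the identity. Comparing coefficients, for $A$ and for $A^*$, gives
\begin{equation}\label{e-sigma}
AT_{\theta_j}=T_{\vartheta_j}\sigma(A),\qquad T_{\vartheta_j}^*A=\sigma(A)T_{\theta_j}^*\qquad(j\ge0).
\end{equation}
The first lemma shows that $\sigma$ can be iterated.

\begin{lemma}\label{l-sigma}
The map $\sigma$ is an isometry of $\V(\theta,\vartheta)$ into itself.
\end{lemma}

\begin{proof}
For $f\in H^2$, \eqref{e-sigma} gives
\[
\vartheta_i\,\sigma(A)(\theta_jf)=A(\theta_i\theta_jf)=\vartheta_j\,\sigma(A)(\theta_if).
\]
Fix $i$ with $\vartheta_i\not\equiv0$, and define $g=\sigma(A)(\theta_if)/\vartheta_i$ on $\T$. Then $\vartheta_jg=\sigma(A)(\theta_jf)\in H^2$ for all $j$, and
\[
\|g\|_2^2=\sum_j\|\vartheta_jg\|_2^2\le\|A\|^2\sum_j\|\theta_jf\|_2^2<\infty .
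\]
We have $\int_\T zg\,\vartheta_jh=0$ for all $j$ and all $h\in H^2$. Since $\vartheta$ is reduced, it follows that $g\in H^2$. Thus $(I\otimes\sigma(A))(\theta f)=\vartheta g$, and so $I\otimes\sigma(A)$ maps $[\theta]$ into $[\vartheta]$. The same argument applies to $A^*$. Hence $\sigma(A)\in\V(\theta,\vartheta)$.

If $\sigma(A)=0$, then $A$ vanishes on $\bigvee_j\theta_jH^2=H^2$. So $\sigma$ is an injective $*$-homomorphism on $\V(\theta)$, and $\|\sigma(A)\|^2=\|\sigma(A^*A)\|=\|A\|^2$.
\end{proof}

We will study $A$ through its action on reproducing kernels. Let $\Lambda$ be a Blaschke sequence of distinct points, with Blaschke product $B_\Lambda$, and put $K(\Lambda)=K_{B_\Lambda}=\bigvee_{v\in\Lambda}k_v$. Let $b_v$ be the multiple of $B_\Lambda/(z-v)$ with $\langle k_v,b_v\rangle=1$. Then $(b_v)$ is biorthogonal to $(k_v)$. It spans $K(\Lambda)$, because the conjugation $f\mapsto B_\Lambda\bar z\bar f$ of $K(\Lambda)$ sends $k_v$ to $B_\Lambda/(z-v)$. For $\Lambda'\subseteq\Lambda$ we have $K(\Lambda)\ominus K(\Lambda')=B_{\Lambda'}K(\Lambda\setminus\Lambda')$, which is spanned by the $b_v$ with $v\notin\Lambda'$. So, for $f\in K(\Lambda)$,
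\begin{equation}\label{e-biorth}
f\in K(\Lambda')\iff\langle f,b_v\rangle=0\ \text{ for all }v\in\Lambda\setminus\Lambda'.
\end{equation}
Also, $\langle T_g^*f,b_v\rangle=\overline{g(v)}\langle f,b_v\rangle$ for $g\in H^\infty$, as one checks on kernels.

The next lemma is a standard variant of Frostman's theorem.

\begin{lemma}\label{l-frost}
Let $f,g\in H^\infty$ be linearly independent, with relatively prime inner factors. For almost every $a\in\C$, the inner factor of $f-ag$ is a Blaschke product with simple zeros.
\end{lemma}

\begin{proof}
The zeros are simple unless $a$ is one of the countably many critical values of $f/g$. For nonzero $h\in H^\infty$, let $\mu_h$ be the measure of its singular factor. Then
\[
\mu_h(\T)=\int_\T\log|h|-\lim_{r\to1}\int_\T\log|h(r\zeta)| ,
\]
where the integrals are taken against normalized Lebesgue measure $m$. Fix $t>0$. The average of $\log|f-ag|$ over $|a|=t$ is $u=\log\max(|f|,t|g|)$. By monotone convergence, the average of $\mu_{f-ag}(\T)$ over $|a|=t$ is $\int_\T u-\hat u(0)$, where $\hat u$ is the least harmonic majorant of $u$.

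The Poisson integral of $u|_\T$ majorizes $u$, so it exceeds $\hat u$ by the Poisson integral of a positive measure $\mu$. The average above equals $\mu(\T)$. Since $\hat u$ majorizes the least harmonic majorants of $\log|f|$ and of $\log|tg|$,
\[
\mu\le(u-\log|f|)\,dm+\mu_f\qquad\text{and}\qquad\mu\le(u-\log|tg|)\,dm+\mu_g .
\]
The two measures on the right are mutually singular, so $\mu=0$.
\end{proof}

For $w\in\D$, let $\beta_w$ be the greatest common inner divisor of the functions
\[
h_{ij}=\theta_j(w)\vartheta_i-\theta_i(w)\vartheta_j,
\]
which do not all vanish identically. Its zero set is
\[
\Lambda_w=\{v\in\D:\ \vartheta(\cdot,v)=c_v\,\theta(\cdot,w)\text{ for some }c_v\ne0\}.
\]
Call $w$ \emph{regular} if $\beta_w$ is a Blaschke product, possibly constant, with simple zeros.

\begin{lemma}\label{l-fiber}
Suppose that $\V(\theta,\vartheta)$ contains a unitary. Then almost every $w\in\D$ is regular. If $w$ is regular and $A\in\V(\theta,\vartheta)$, then $Ak_w\in K(\Lambda_w)$ and
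\begin{equation}\label{e-coef}
\langle\sigma(A)k_w,b_v\rangle=\overline{c_v}\,\langle Ak_w,b_v\rangle\qquad(v\in\Lambda_w).
\end{equation}
\end{lemma}

\begin{proof}
If $V\in\V(\theta,\vartheta)$ is unitary, then $T_{\vartheta_j}=VT_{\theta_j}\sigma(V)^*$. So $\theta_i,\theta_j$ are linearly independent exactly when $\vartheta_i,\vartheta_j$ are. For such a pair, let $d_{ij}$ be the greatest common inner divisor of $\vartheta_i$ and $\vartheta_j$. The nonconstant meromorphic function $\theta_i/\theta_j$ pulls null sets back to null sets. By Lemma \ref{l-frost}, for almost every $w$ and for all independent pairs, $\beta_w$ divides the product of $d_{ij}$ and a Blaschke product with simple zeros. Every nonzero $\vartheta_i$ belongs to an independent pair, and $\vartheta$ is reduced. So the $d_{ij}$ have no nonconstant common inner divisor. Hence such a $w$ is regular.

By \eqref{e-sigma},
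\begin{equation}\label{e-kernel}
T_{\vartheta_j}^*Ak_w=\overline{\theta_j(w)}\,\sigma(A)k_w .
\end{equation}
It follows that $T_{h_{ij}}^*Ak_w=0$ for all $i,j$, so $Ak_w\perp\beta_wH^2$. Pairing \eqref{e-kernel} with $b_v$, for an index $j$ with $\theta_j(w)\ne0$, gives \eqref{e-coef}.
\end{proof}

\begin{lemma}\label{l-periph}
Let $\eta$ and $\tilde\eta$ be reduced and primitive. For almost every $w\in\D$ the following holds. If $\tilde\eta(\cdot,v)=c\,\eta(\cdot,w)$ with $|c|=1$, then $v=\gamma(w)$ for an automorphism $\gamma$ with $\tilde\eta\circ\gamma=c\,\eta$.
\end{lemma}

\begin{proof}
The pairs $(w,v)$ for which $\tilde\eta(\cdot,v)$ is proportional to $\eta(\cdot,w)$ form a proper analytic subset of $\D^2$. This set is a countable union of points and curves. On each curve, the factor of proportionality $c$ is a holomorphic function on the normalization. If $c$ is a unimodular constant, apply Proposition \ref{p-rigid} to the columns $(c\eta_j)$ and $(\tilde\eta_j)$. Otherwise the set $\{|c|=1\}$ has zero area, and so does its projection to the $w$-disk.
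\end{proof}

\begin{lemma}\label{l-group}
If $\eta$ is reduced and primitive, then $\Gamma_\eta$ is discrete, acts freely on $\D$, and is a free group of at most countable rank.
\end{lemma}

\begin{proof}
If $\gamma\in\Gamma_\eta$ fixes $w$, then $\chi(\gamma)=1$, because $\eta(\cdot,w)\not\equiv0$. So $\gamma=\mathrm{id}$ by Corollary \ref{c-prim}(c). The orbit of a point $w$ lies in the discrete set $\Lambda_w$, formed with $\theta=\vartheta=\eta$. So $\Gamma_\eta$ is discrete, and it is the fundamental group of the Riemann surface $\D/\Gamma_\eta$. This surface carries the nonconstant subharmonic function $\sum_j|\eta_j|^2$, so it is not compact. The fundamental group of a noncompact Riemann surface is free of at most countable rank.
\end{proof}

Since $\Gamma_\eta$ is free, we can and do choose the signs so that $\gamma\mapsto U_\gamma$ is a unitary representation of $\Gamma_\eta$.

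\subsection{The proof of Theorem \ref{t-main}}
The heart of the matter is the reduced, primitive case.

\begin{theorem}\label{t-prim}
Let $\eta$ be reduced and primitive, and let $\Gamma=\Gamma_\eta$. Then $\V(\eta)$ is generated by the operators $U_\gamma$, $\gamma\in\Gamma$, and it is isomorphic to $L(\Gamma)$.
\end{theorem}

\begin{proof}
Write $\V=\V(\eta)$, and take $\theta=\vartheta=\eta$ in the previous subsection. Call $w$ \emph{good} if it is regular and satisfies the conclusion of Lemma \ref{l-periph} with $\tilde\eta=\eta$. Almost every point is good.

\smallskip
\noindent\textbf{Step 1: recurrence.} \emph{Let $w$ be good and $A\in\V$. Then $Ak_w\in K(\Gamma w)$, and $Ak_w=A_\infty k_w$ for some weak-$*$ cluster point $A_\infty$ of the sequence $\sigma^n(A)$.}

Put $\Lambda=\Lambda_w$. For $v\in\Lambda$, the slices $\eta(\cdot,v)$ and $\eta(\cdot,w)$ are proportional, so $\beta_v=\beta_w$ and $v$ is regular. By Lemma \ref{l-fiber}, $K(\Lambda)$ is invariant under $\V$, and
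\begin{equation}\label{e-iter}
\langle\sigma^n(A)k_v,b_{v'}\rangle=\overline{(c_{v'}/c_v)}^{\,n}\,\langle Ak_v,b_{v'}\rangle\qquad(v,v'\in\Lambda,\ n\ge0).
\end{equation}
The left side is bounded in $n$. Hence $\langle Ak_v,b_{v'}\rangle=0$ whenever $|c_{v'}|>|c_v|$.

Let $t$ range over the countable set of values $|c_v|$, and define
\[
L_t=K(\{v:|c_v|\le t\}),\qquad L_t^-=K(\{v:|c_v|<t\}).
\]
By \eqref{e-biorth}, these spaces are invariant under every element of $\V$. Since $\V$ is self-adjoint, they reduce $\V$. We claim that
\begin{equation}\label{e-atoms}
K(\Lambda)=\bigoplus_t\,(L_t\ominus L_t^-).
\end{equation}
Fix $a\in\D$. For an inner function $u$, the projection of $k_a/\|k_a\|$ onto $K_u$ has squared norm $1-|u(a)|^2$. Let $x_t$ be the squared modulus at $a$ of the Blaschke product with zeros $\{v:|c_v|=t\}$, so that $\sum_t(1-x_t)<\infty$. The projections of $k_a/\|k_a\|$ onto the right and left sides of \eqref{e-atoms} have squared norms
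\[
\sum_t(1-x_t)\prod_{s<t}x_s\qquad\text{and}\qquad1-\prod_tx_t .
\]
For a finite index set these agree, by telescoping. In general they agree by dominated convergence. As $a$ is arbitrary, \eqref{e-atoms} follows.

By compactness of a countable product of circles, there are integers $n_k\to\infty$ such that $(c_{v'}/c_v)^{n_k}\to1$ whenever $|c_{v'}|=|c_v|$. Let $A_\infty\in\V$ be a weak-$*$ cluster point of $\sigma^{n_k}(A)$. By \eqref{e-iter},
\[
\langle A_\infty k_v,b_{v'}\rangle=
\begin{cases}
\langle Ak_v,b_{v'}\rangle&\text{if }|c_{v'}|=|c_v|,\\
0&\text{otherwise.}
\end{cases}
\]
So, by \eqref{e-biorth}, the operator $C=A-A_\infty$ maps $L_t$ into $L_t^-$. But $C\in\V$, so $C$ also leaves $L_t\ominus L_t^-$ invariant. Hence $C$ vanishes on $L_t\ominus L_t^-$. By \eqref{e-atoms}, it vanishes on $K(\Lambda)$.

Thus $Ak_w=A_\infty k_w$, and this vector lies in $K(\{v:|c_v|=1\})$. Since $w$ is good, $\{v:|c_v|=1\}=\Gamma w$.

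\smallskip
\noindent\textbf{Step 2: kernels are separating.} \emph{If $w\in\D$, $A\in\V$ and $Ak_w=0$, then $A=0$.}

Let $Q$ be the largest projection in $\V$ with $Qk_w=0$. It suffices to prove that $Q=0$. By \eqref{e-kernel}, the projection $\sigma(Q)\in\V$ also annihilates $k_w$, so $\sigma(Q)\le Q$. The projections $\sigma^n(Q)$ therefore decrease to a projection $Q_\infty$ with $Q_\infty k_w=0$. Passing to the limit in
\[
\sigma^n(Q)T_{\eta_j}=T_{\eta_j}\sigma^{n+1}(Q)
\]
shows that $Q_\infty$ commutes with every $T_{\eta_j}$. By Corollary \ref{c-prim}(b), $k_w$ is cyclic for the von Neumann algebra generated by these operators. So $Q_\infty=0$. Step 1 now gives $Qk_{w'}=Q_\infty k_{w'}=0$ for every good $w'$. These kernels span $H^2$, so $Q=0$.

\smallskip
\noindent\textbf{Step 3: identification of $\V$.} Fix a good $w$ and put $K=K(\Gamma w)$. This space is spanned by the vectors $U_\gamma k_w$. By Step 1, applied to the operators $AU_\gamma$, it is invariant under $\V$. By Step 2, restriction to $K$ is injective on $\V$.

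Let $b\in K$ satisfy $\langle k_w,b\rangle=1$ and $b\perp k_v$ for the other points $v\in\Gamma w$. Since $\Gamma$ acts freely, $(U_\gamma b)$ is the system biorthogonal to $(U_\gamma k_w)$, and so it spans $K$. Define $X\delta_\gamma=U_\gamma k_w$ on the finitely supported vectors of $\ell^2(\Gamma)$. Then $X^*U_\gamma b=\delta_\gamma$. So $X$ is closable, and its closure is injective with dense range. The closure intertwines the left regular representation with $U|_K$. Hence so does the unitary factor in its polar decomposition. We may therefore identify $K$ with $\ell^2(\Gamma)$ in such a way that the $U_\gamma|_K$ generate $L(\Gamma)$. Then $L(\Gamma)\subseteq\V|_K$, and $k_w$ becomes a vector $\xi$ that is separating for $\V|_K$.

The closed densely defined operators affiliated with the finite von Neumann algebra $L(\Gamma)$ form an algebra. It contains $\ell^2(\Gamma)=L^2(L(\Gamma))$, on which $L(\Gamma)$ acts by left multiplication, and its elements with dense range are invertible \cite[Section IX.2]{Tak}. Since $\xi$ is separating for $L(\Gamma)$, it has dense range. Given $A\in\V|_K$, put $T=(A\xi)\xi^{-1}$. Choose spectral projections $e_n\in L(\Gamma)$ of $|T^*|$ that increase to $I$ and satisfy $e_nT\in L(\Gamma)$. The operator $e_nA-e_nT$ lies in $\V|_K$ and annihilates $\xi$, so it is zero. Thus $e_nA\in L(\Gamma)$ for all $n$, and so $A\in L(\Gamma)$.

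Hence $\V|_K=L(\Gamma)$. Since restriction to $K$ is injective, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
By Beurling's theorem, $\bigvee_j\theta_jH^2=\psi H^2$ for an inner function $\psi$. Up to a constant, this is the only $\psi$ for which $\theta/\psi$ is a reduced inner function. Since $\theta$ is not a product, $\theta/\psi$ depends on $z_2$. Corollary \ref{c-prim}(a) gives $\theta/\psi=\eta\circ\omega$ with $\eta$ primitive, together with the uniqueness of $\omega$. By Proposition \ref{p-ops}(c), $\eta$ is reduced. The decomposition of $S_\theta$ follows from Proposition \ref{p-ops}, which also gives
\[
\V(\theta)\cong B(K_\psi)\oplus\big(\V(\eta)\botimes B(K_\omega)\big).
\]
The remaining assertions follow from Lemmas \ref{l-lift} and \ref{l-group}, Theorem \ref{t-prim} and Proposition \ref{p-exa}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-red}]
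By Proposition \ref{p-ops} and \eqref{e-U}, each of (i)--(iii) produces a nonscalar element of $\V(\theta)$. So $S_\theta$ is reducible by Lemma \ref{l-lift}. If none of them holds, then $\theta$ is reduced and primitive and $\Gamma_\theta$ is trivial. So $S_\theta$ is irreducible by Theorem \ref{t-prim} and Lemma \ref{l-lift}.

Now let $\theta$ be rational and not a product. The $\theta_j$ are rational, so their common inner divisor $\psi$ is a finite Blaschke product. Some ratio $\theta_i/\theta_j=(\eta_i/\eta_j)\circ\omega$ is a nonconstant rational function. It is constant on each set $\omega^{-1}(\Gamma_\eta v)$, so these sets are finite. Hence $\omega$ is a finite Blaschke product, and so it maps onto $\D$. Therefore the orbits of $\Gamma_\eta$ are finite. Since $\Gamma_\eta$ is a free group that acts freely, it is trivial. The assertions about rational $\theta$ follow.
\end{proof}

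\section{Unitary Equivalence --- The Proof of Theorem \ref{t-equiv}}\label{s-equiv}

We now know enough to iterate $\sigma$ backward as well as forward. This forces the constants $c_v$ that matter to be unimodular.

\begin{proof}[Proof of Theorem \ref{t-equiv}]
($\Leftarrow$) If $\tilde\eta\circ\gamma=c\,\eta$, then $I\otimes U_\gamma$ carries $[\eta]$ onto $[\tilde\eta]$, so $S_\eta\cong S_{\tilde\eta}$. Now use the decomposition in Theorem \ref{t-main}.

($\Rightarrow$) By Lemma \ref{l-lift}, $\V(\theta,\tilde\theta)$ contains a unitary. By Proposition \ref{p-ops}(b), $\deg\psi=\deg\tilde\psi$, and $\V(\eta\circ\omega,\tilde\eta\circ\tilde\omega)$ contains a unitary $V$. So we may assume that $\psi=\tilde\psi=1$.

We first show that $\sigma$ maps $\V(\theta,\tilde\theta)$ onto itself. By Theorem \ref{t-prim}, the algebra $\V(\theta)$ is generated by the operators $J_\omega(U_\gamma\otimes X)J_\omega^*$ with $\gamma\in\Gamma_\eta$ and $X\in B(K_\omega)$. By \eqref{e-U}, $\sigma$ multiplies such an operator by $\overline{\chi(\gamma)}$. The range of a normal $*$-homomorphism is a von Neumann algebra, so $\sigma(\V(\theta))=\V(\theta)$. Given $A\in\V(\theta,\tilde\theta)$, write $\sigma(V)^*A=\sigma(A_1)$ with $A_1\in\V(\theta)$. Then $A=\sigma(VA_1)$, as required.

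By Lemma \ref{l-sigma}, $\sigma^n(V)$ is now defined and has norm one for every $n\in\mathbb Z$. Let $w$ be regular for the pair $(\theta,\tilde\theta)$. The vector $Vk_w\in K(\Lambda_w)$ is nonzero, so $\langle Vk_w,b_v\rangle\ne0$ for some $v\in\Lambda_w$. By \eqref{e-coef}, the two-sided sequence
\[
\overline{c_v}^{\,n}\langle Vk_w,b_v\rangle=\langle\sigma^n(V)k_w,b_v\rangle\qquad(n\in\mathbb Z)
\]
is bounded. Hence $|c_v|=1$. So for almost every $w$ there is a point $v$ with
\[
\tilde\eta(\cdot,\tilde\omega(v))=c_v\,\eta(\cdot,\omega(w)),\qquad|c_v|=1 .
\]
Since $\omega$ pulls null sets back to null sets, Lemma \ref{l-periph} applies to $\omega(w)$ for some such $w$. It gives $\tilde\eta\circ\gamma=c\,\eta$ with $\gamma\in\operatorname{Aut}(\D)$ and $c\in\T$.

It follows that $S_\eta\otimes I_{K_\omega}\cong S_\eta\otimes I_{K_{\tilde\omega}}$. Let $e$ and $\tilde e$ be projections on $\ell^2$ of ranks $\deg\omega$ and $\deg\tilde\omega$. Then $I\otimes e$ and $I\otimes\tilde e$ are equivalent in $\{S_\eta,S_\eta^*\}'\botimes B(\ell^2)$. The algebra $\{S_\eta,S_\eta^*\}'\cong L(\Gamma_\eta)$ has a normal tracial state $\tau$. Applying $\tau\otimes\operatorname{Tr}$ gives $\deg\omega=\deg\tilde\omega$.
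\end{proof}

\section{Polynomial Submodules --- The Proof of Theorem \ref{t-poly}}\label{s-poly}

\subsection{Auxiliary results}
We use the theorem of Neuwirth, Ginsberg and Newman \cite{NGN} that a polynomial without zeros in $\D^2$ is cyclic in $H^2(\D^2)$. It implies that the submodule generated by a polynomial depends only on the irreducible factors that vanish somewhere in $\D^2$, and on their multiplicities. So, for $p$ as in Theorem \ref{t-poly}, we may write $p=\prod_ip_i^{m_i}$, where the distinct irreducible polynomials $p_i$ depend on both variables and have zeros in $\D^2$.

Let $\Omega_0$ be the nonempty open set of $\lambda\in\D$ for which $p(\lambda,\cdot)$ has a zero in $\D$. Remove from $\Omega_0$ the points where $p(\lambda,\cdot)$ has a zero on $\T$. Remove also the finitely many zeros of the leading coefficient and of the discriminant of $\prod_ip_i$, viewed as a polynomial in $z_2$. Call the remaining set $\Omega$. Off that finite set, the zeros of $p(\lambda,\cdot)$ are locally given by nonconstant holomorphic functions of $\lambda$. So $\Omega$ is open and dense in $\Omega_0$.

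For $\lambda\in\Omega$, put
\[
B_\lambda(z)=\prod_w\frac{z-w}{1-\bar wz},
\]
where $w$ runs over the zeros of $p(\lambda,\cdot)$ in $\D$, with multiplicity. The map $\lambda\mapsto B_\lambda$ is continuous from $\Omega$ to $H^\infty$.

\begin{lemma}\label{l-poly}
Let $\omega$ be a nonconstant finite Blaschke product. Suppose that for each $\lambda\in\Omega$ we have $B_\lambda=\alpha_\lambda\circ\omega$ with $\alpha_\lambda$ a finite Blaschke product. Then $[p]=[r\circ\omega]$ for some polynomial $r$.
\end{lemma}

\begin{proof}
Up to finitely many points, the image of $\{p_i=0\}$ under $(z_1,z_2)\mapsto(z_1,\omega(z_2))$ is the zero set of an irreducible polynomial $r_i$, which depends on both variables. We have $|\omega(w)|<1$ if and only if $|w|<1$. So, for all but finitely many $\lambda\in\D$, the zeros of $r_i(\lambda,\cdot)$ in $\D$ are the images under $\omega$ of the zeros of $p_i(\lambda,\cdot)$ in $\D$. After finitely many more $\lambda$ are discarded, these zeros are simple, they are not critical values of $\omega$, and nonproportional $r_i$ share none of them.

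For the remaining $\lambda\in\Omega$, the zeros of $\alpha_\lambda$ are exactly these points, and a zero of $r_i(\lambda,\cdot)$ has multiplicity $m_i$ as a zero of $\alpha_\lambda$. Each $r_i(\lambda,\cdot)$ has a zero in $\D$ for all $\lambda$ in some open subset of $\Omega$. Hence $m_i=m_j$ whenever $r_i$ and $r_j$ are proportional.

Let $r$ be the product of the $r_i^{m_i}$, with one factor from each proportionality class. Then $r(\lambda,\omega(\cdot))$ and $p(\lambda,\cdot)$ have the same zeros in $\D$, with multiplicity, for a dense set of $\lambda\in\D$. Neither $p$ nor $r\circ\omega$ vanishes on a line $z_1=\lambda$. So $p$ and the numerator of $r\circ\omega$ have the same irreducible factors vanishing in $\D^2$, with the same multiplicities. The denominator of $r\circ\omega$ is invertible in $H^\infty$, so $[p]=[r\circ\omega]$.
\end{proof}

\subsection{The proof of Theorem \ref{t-poly}}

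\begin{proof}
Each $w\in\D$ is a zero of only finitely many $B_\lambda$. So we can choose a dense sequence $(\lambda_k)_{k\ge1}$ in $\Omega$ for which the $B_{\lambda_k}$ are pairwise relatively prime. By Corollary \ref{c-prim}(a),
\[
(2^{-k/2}B_{\lambda_k})_{k\ge1}=G\circ\omega
\]
with $G$ primitive and $\omega(0)=0$. The set of functions $f\circ\omega$ with $f\in H^2$ is closed, so $B_\lambda=\alpha_\lambda\circ\omega$ for every $\lambda\in\Omega$. Here $\alpha_\lambda$ is inner and depends continuously on $\lambda$ in $H^\infty$. Since $\deg B_\lambda=\deg\alpha_\lambda\cdot\deg\omega$, both factors are finite Blaschke products. Write $u_k=\alpha_{\lambda_k}$, so that $G=(2^{-k/2}u_k)$. The $u_k$ are nonconstant and pairwise relatively prime.

By Lemma \ref{l-poly}, $[p]=[r\circ\omega]$. Evaluating this identity at $z_1=\lambda$ shows that the closure of $r(\lambda,\cdot)H^2$ is $\alpha_\lambda H^2$ for $\lambda\in\Omega$. We will prove that $\V(r)=\C I$.

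Let $\mathcal U$ be the von Neumann algebra of operators that are reduced by $uH^2$ for every finite product $u$ of functions $\alpha_\lambda$. Evaluation at $z_1=\lambda$ intertwines $I\otimes A$ with $A$. So each $A\in\V(r)$ is reduced by the spaces $\alpha_\lambda H^2$, and hence by their intersections. These include $uH^2$ for every product $u$ of distinct $u_k$. Every product of functions $\alpha_\lambda$ is a uniform limit of such products. Therefore $\V(r)\subseteq\mathcal U$.

Let $Q\in\mathcal U$ be a nonzero projection. The rank of $Q$ on $K_{\alpha_\lambda}$ is a continuous integer-valued function of $\lambda\in\Omega$. If it vanished somewhere, then $Q$ would annihilate $k_w$ for all $w$ in an open set, which is impossible. So $\mathcal U$ acts faithfully on $K_{u_1}$, and is therefore finite dimensional. Moreover, $Q$ has infinite rank, because the spaces $K_{u_k}$ are linearly independent.

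The formulas $\sigma_k(A)=T_{u_k}^*AT_{u_k}$ define commuting unital $*$-endomorphisms of $\mathcal U$, with $T_{u_k}^*A=\sigma_k(A)T_{u_k}^*$. A projection in the kernel of $\sigma_k$ vanishes on $u_kH^2$, so it has finite rank and is zero. Thus the $\sigma_k$ are commuting isometries of the finite dimensional space $\mathcal U$. Consequently, $\mathcal U$ is spanned by operators $A$ with $\sigma_k(A)=c_kA$ and $|c_k|=1$ for all $k$.

For such an $A$, the vector $Ak_w$ is orthogonal to $(u_k-\overline{c_k}u_k(w))H^2$ for all $k$. Except for finitely many $w$, the function $u_1-\overline{c_1}u_1(w)$ has simple zeros. Then $Ak_w$ is a linear combination of kernels $k_v$ such that
\[
u_k(v)=\overline{c_k}\,u_k(w)\qquad\text{for all }k .
\]
Apply Proposition \ref{p-rigid} to $G$ and the primitive column $(2^{-k/2}\overline{c_k}u_k)$. Except for countably many $w$, each such $v$ equals $\gamma(w)$ for an automorphism $\gamma$ with $u_k\circ\gamma=\overline{c_k}u_k$ for all $k$.

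This $\gamma$ permutes the finite zero set of $u_1$, so it has a fixed point in $\D$. At most one $u_k$ vanishes at that point. So $u_k\circ\gamma=u_k$ for all but at most one $k$, and hence for all $k$, by continuity in $\lambda$. Corollary \ref{c-prim}(c) gives $\gamma=\mathrm{id}$.

Thus $Ak_w\in\C k_w$ for a dense set of $w$, and so $A$ commutes with $T_z^*$. The self-adjoint algebra $\mathcal U$ therefore commutes with $T_z$ and $T_z^*$, which means that $\mathcal U=\C I$. Hence $\V(r)=\C I$.

By Proposition \ref{p-ops}(c), $\V(p)\cong M_{\deg\omega}(\C)$. Any other representation $[p]=[\tilde r\circ\tilde\omega]$ embeds $M_{\deg\tilde\omega}(\C)$ in $\V(p)$, so $d=\deg\omega$. Finally, a function of $z_2$ alone that lies in $[p]$ vanishes on an open set. So Lemma \ref{l-lift} applies and completes the proof.
\end{proof}

For instance, $d=n$ for $p=z_1^m-z_2^n$, and $d=1$ for $p=(z_1-z_2)^n$. These are the two families examined in \cite{LYZ}.

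\subsection{Open questions}
We mention three problems that our methods do not reach.

(a) Lemma \ref{l-sigma} and the recurrence argument both use adjoints, so they say nothing about invertible intertwiners. When are $S_\theta$ and $S_{\tilde\theta}$ similar?

(b) Theorems \ref{t-main} and \ref{t-poly} concern two kinds of singly generated submodules. Is $\V(g)$ of the form $B(K_\psi)\oplus(L(\Gamma)\botimes B(H))$, for some group $\Gamma$ and Hilbert space $H$, for every $g\in H^\infty(\D^2)$?

(c) Baxter's identity fails for the Riesz projection in several variables. Which von Neumann algebras arise as $\{S_{z_1},S_{z_1}^*\}'$ for inner functions on $\D^3$?

\end{document}
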